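\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ST}{\quad\text{s.t.}\quad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\bf An Optimal Global Guarantee for a Regularization Method for
Cardinality-Constrained Optimization Problems with an Application in
Sparse Robust Portfolio Optimization}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

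\begin{abstract}
Regularization methods for cardinality-constrained problems are known to converge to stationary points, but such points can be worse than the optimum by any factor.
For a convex objective function and linear constraints, we construct a smooth regularized problem in which \emph{every} KKT point obeys a global bound on the objective value and every second-order stationary point is sparse.
The bound involves no condition number.

We apply the method to long-only portfolio selection under variance, Value-at-Risk, Conditional Value-at-Risk and their robust counterparts.
Suppose that all correlations are at least $\gamma>-1/(\kappa-1)$.
Then one can find in polynomial time a portfolio of at most $s\ge\kappa$ assets whose variance is at most $1+(1+\eps)\theta$ times that of the best portfolio of $\kappa$ assets, where
\[
   \theta=\frac{\kappa}{s}\cdot\frac{1-\gamma}{1+(\kappa-1)\gamma}.
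\]
We prove that the factor $1+(1-\eps)\theta$ is NP-hard to achieve whenever $s=O(\kappa)$.
In particular, for nonnegatively correlated assets and no violation of the cardinality constraint, the approximation threshold of the minimum-variance problem is exactly~$2$.
\end{abstract}

\section{Introduction}

Bounds on the number of nonzero variables occur in regression, in signal processing and in portfolio selection, where an investor wishes to hold at most $\kappa$ out of $n$ assets.
The resulting problems are NP-hard \cite{B}.
They are treated by exact mixed-integer methods \cite{BCW,B,FG}, by heuristics \cite{ChMBS}, and by local solvers applied to a continuous reformulation with orthogonality constraints \cite{BKS,CKS}.

Within the last approach, Branda, Bucher, \v{C}ervinka and Schwartz \cite{BBCS} adapted the regularization of Scholtes \cite{Sch} and proved its convergence to S-stationary points.
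In their experiments it usually returned better portfolios than a time-limited mixed-integer solver, and they named a global solution strategy as the next goal.
The local theory has since been refined considerably, see \cite{BM,BS,KRS,LS}.
However, stationarity does not control the objective value, even for uncorrelated assets (Example~\ref{ex:bad}).
Two questions therefore remain.
Is there a continuous regularization whose stationary points are provably good?
And how good a sparse portfolio can any efficient method guarantee?

The global guarantees that we know of are of three kinds.
First, the cardinality bound may be exceeded by a factor proportional to a restricted condition number \cite{AS}.
Lin, Mirrokni and Woodruff \cite{LMW} recently showed, under the Small-Set Expansion Hypothesis, that no smaller power of the condition number suffices.
Second, for data of low rank the bound may be exceeded by roughly the rank \cite{AAG,YL}.
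Third, on the simplex, Maurey's sampling argument \cite{P} and the Frank--Wolfe method \cite{C} give $s$-sparse points with an additive error of order $1/s$.
On the negative side, general sparse regression is very hard to approximate \cite{FKT}, and equally weighted selection is NP-complete already for one-factor models \cite{G}.
We are not aware of a tight approximation ratio for the cardinality-constrained portfolio problem under any assumption on the correlations.

We answer the first question for convex objective functions and linear constraints.
The method solves one convex problem to obtain a dense point, which we call the anchor.
It then penalizes the orthogonality constraints and modifies the objective function with the help of the anchor.
Every KKT point of the resulting nonconvex problem is nearly as good as the anchor, and every second-order stationary point is sparse (Theorem~\ref{thm:landscape}).
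Thus it does not matter where a local solver is started.

We answer the second question in terms of the smallest pairwise correlation $\gamma$.
Lower bounds on correlations are natural for equities, whose returns tend to be positively dependent \cite{ARU}, and they allow the covariance matrix to be singular and of large rank.
With $\theta$ as in the abstract, our method attains the factor $1+(1+\eps)\theta$ (Theorem~\ref{thm:portfolio}), and the factor $1+(1-\eps)\theta$ is NP-hard (Theorem~\ref{thm:hard}).
So one convex problem followed by local optimization has the best worst-case guarantee of all polynomial-time methods, unless $\mathrm P=\mathrm{NP}$.
Table~\ref{tab} lists some special cases.

\begin{table}[h]
\caption{Approximation threshold for the variance with $s=\kappa$ assets}\label{tab}
\centering
\begin{tabular}{l|l}
lower bound on the correlations & threshold \\\hline
fixed $\gamma\in(0,1)$ & $1+\frac{1-\gamma}{1+(\kappa-1)\gamma}$, which tends to $1$\\[2pt]
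$\gamma=0$ & $2$\\[2pt]
$\gamma=a/\kappa$ with $a>-1$, $\kappa\to\infty$ & $1+\frac1{1+a}$\\[2pt]
$\gamma=-1/(\kappa-1)$ & no finite factor
\end{tabular}
\end{table}

Several ingredients have precedents.
The order of the additive error is Maurey's.
What is new is that all stationary points of a smooth problem attain it with the sharp constant while satisfying the side constraints exactly, and that this constant is a computational threshold.
After eliminating the auxiliary variables, our penalty is the minimax concave penalty of Zhang \cite{Z}.
Bounds for all stationary points of such penalties were known under restricted strong convexity \cite{LW}, which we do not assume.
The modified objective function is in the spirit of non-oblivious local search \cite{FW}.
Lemma~\ref{lem:curv} is a trace argument of the kind used in iterated rounding \cite{Ba}, and Corollary~\ref{cor:anchor}(b) uses the perspective function \cite{FG}.
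The constant $2$ also occurs in discrete problems with quadratic congestion costs \cite{MS,PG}.
In particular, Paccagnan and Gairing \cite{PG} attain it by taxes derived from a convex relaxation and prove matching hardness along the lines of Feige \cite{F}.
Our anchor plays a similar role.
Our reduction has to handle arbitrary real weights and additional assets as well.

Section~\ref{sec:background} recalls the continuous reformulation and shows why its stationary points carry no global guarantee.
The regularized problem is analyzed in Section~\ref{sec:reg} and applied to portfolio selection in Section~\ref{sec:app}.
Section~\ref{sec:hard} contains the matching lower bound.

We write $e$ for the all-ones vector, $x\circ y$ for the componentwise product and $\|x\|_0$ for the number of nonzero components of $x$.
In statements on running time the data are rational and convex subproblems are regarded as solved exactly.
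An error in their optimal values enters the bounds additively.

\section{Cardinality Constrained Problems and Their Stationary Points}\label{sec:background}

We consider
\begin{equation}\label{eq:cc}
   \min_x f(x)\ST x\in X,\ \|x\|_0\le\kappa,
   \qquad X:=\{x\in\R^n\mid Ax\le b,\ 0\le x\le u\}.
\end{equation}
Here $f:\R^n\to\R$ is convex and twice continuously differentiable, and $2\le\kappa<n$.
The matrix $A$ has $p$ rows, any of which may be imposed as an equation.
The upper bounds satisfy $u_i\in(0,\infty]$.
We assume throughout that \eqref{eq:cc} is feasible.

The reformulation of \cite{BKS} introduces variables $y$ and reads
\begin{equation}\label{eq:ref}
   \min_{x,y} f(x)\ST x\in X,\ 0\le y\le e,\ x\circ y=0,\ e^\top y\ge n-\kappa.
\end{equation}
Its KKT points are called S-stationary.
Since $x\ge0$, the Scholtes-type regularization of \cite{BBCS} amounts to replacing $x\circ y=0$ by $x\circ y\le te$ and letting $t\downarrow0$.
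The next example shows that its KKT points can have poor limits.

\begin{example}\label{ex:bad}
Let $n=2\kappa$, $X=\{x\ge0\mid e^\top x=1\}$ and
\[
   f(x)=\sum_{i\le\kappa}x_i^2+M\sum_{i>\kappa}x_i^2,\qquad M>1.
\]
For $0<t<1/(4\kappa)$ let $a_-<a_+$ be the roots of $a^2-a/\kappa+t/\kappa$.
Put $x_i=a_-$ for $i\le\kappa$, $x_i=a_+$ for $i>\kappa$, and $y_i=t/x_i$.
Then $e^\top x=1$, $e^\top y=n-\kappa$ and $0<y_i<1$.
Give the constraint $e^\top y\ge n-\kappa$ the multiplier
\[
   \nu=\frac{2(Ma_+-a_-)}{t\,(a_-^{-2}-a_+^{-2})}>0,
\]
and give $x_iy_i\le t$ the multiplier $\nu/x_i$.
The derivative of the Lagrangian in $y$ vanishes.
Moreover $\partial_if(x)+\nu t/x_i^2$ does not depend on $i$, so it is balanced by the multiplier of $e^\top x=1$.
Hence $(x,y)$ is a KKT point of the Scholtes-type problem.
As $t\downarrow0$, the points $x$ converge to a strict local minimizer of \eqref{eq:cc} with value $M/\kappa$.
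The optimal value is $1/\kappa$.
\end{example}

Our regularized problem has only linear constraints.
For such problems, the KKT conditions say that the directional derivative of the objective function towards every feasible point is nonnegative.
We also use the weak second-order necessary condition.

\begin{definition}
A KKT point of a linearly constrained problem is a \emph{second-order point} if the Hessian of the objective function is positive semidefinite on the subspace of directions that keep all active constraints active.
\end{definition}

Every local minimizer is a second-order point.

\section{Properties of a Regularization with a Global Guarantee}\label{sec:reg}

We need only an upper bound on an average curvature of $f$.

\begin{assumption}\label{ass}
There are $\sigma\in\R^n$ with positive components and $L>0$ such that, for every $x\in X$, the matrix
$H=\frac12\diag(\sigma)^{-1}\nabla^2f(x)\diag(\sigma)^{-1}$ satisfies
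\begin{equation}\label{eq:trace}
   \sum_{i\in J}H_{ii}-\frac1{|J|}\sum_{i,j\in J}H_{ij}\le L|J|
   \qquad\text{for all nonempty }J\subseteq\{1,\dots,n\}.
\end{equation}
\end{assumption}

Since $H$ is positive semidefinite, \eqref{eq:trace} holds with $L=1$ whenever $\partial_i^2f\le2\sigma_i^2$ on $X$ for all $i$.
If $H$ has unit diagonal and all its entries are at least $\gamma<1$, then the left-hand side is at most $(1-\gamma)(|J|-1)$.
In that case one may take $L=1-\gamma$.

Fix $\eps>0$, an \emph{anchor} $\bar x\in X$, and finite \emph{thresholds} $t_i$ with $0<t_i\le u_i$.
Put
\begin{equation}\label{eq:par}
   \lambda=(1+\eps)L,\quad
   q=\Big(1+\frac1\eps\Big)(p+2),\quad
   s_0=\sum_{i=1}^n\frac{\bar x_i}{t_i},\quad
   \Delta=\lambda\sum_{i=1}^n\sigma_i^2t_i\bar x_i .
\end{equation}
We replace $f$ by
\[
   \Phi(x)=2\int_0^1\frac{f(\bar x+\tau(x-\bar x))-f(\bar x)}{\tau}\,d\tau .
\]
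For quadratic $f$ this is $f(x)+\nabla f(\bar x)^\top x$ up to a constant.
Differentiation under the integral sign gives
\begin{equation}\label{eq:Phi}
\begin{aligned}
   \nabla\Phi(x)^\top(x-\bar x)&=2\big(f(x)-f(\bar x)\big),\\
   \nabla^2\Phi(x)&=\int_0^12\tau\,\nabla^2f(\bar x+\tau(x-\bar x))\,d\tau .
\end{aligned}
\end{equation}
The regularized problem is
\[
\begin{aligned}
   \text{REG}(\bar x,t):\qquad\min_{x,y}\ \ &\Phi(x)+\lambda\sum_{i=1}^n\sigma_i^2\big(2t_ix_iy_i+t_i^2(1-y_i)^2\big)\\
   \text{s.t.}\ \ &x\in X,\quad \sum_{i=1}^n\frac{x_i}{t_i}\le s_0,\quad 0\le y\le e .
\end{aligned}
\]
Its feasible set is compact and contains $(\bar x,0)$.
For the analysis we define
\[
   J(x)=\{i\mid 0<x_i<t_i\},\qquad
   \Psi(x)=f(x)+\lambda\sum_{i=1}^n\sigma_i^2x_i\max\{0,t_i-x_i\}.
\]
At a feasible point, at most $s_0$ indices satisfy $x_i\ge t_i$.
Therefore
\begin{equation}\label{eq:count}
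   \|x\|_0\le s_0+|J(x)| .
\end{equation}
The following lemma is the source of sparsity.

\begin{lemma}\label{lem:curv}
Let $H$ be positive semidefinite and satisfy \eqref{eq:trace}, and let $|J|>q$.
Then there is $d\ne0$ with support in $J$ such that
\[
   Ad=0,\qquad \sum_i\frac{d_i}{t_i}=0,\qquad
   (\sigma\circ d)^\top H(\sigma\circ d)<\lambda\sum_i\sigma_i^2d_i^2 .
\]
\end{lemma}

\begin{proof}
Work with $v=\sigma\circ d\in\R^J$.
The left-hand side of \eqref{eq:trace} is the trace of the quadratic form $v^\top Hv$ restricted to $W_0=\{v\in\R^J\mid e^\top v=0\}$.
The $p+1$ linear equations in the statement cut out a subspace $W\subseteq W_0$ of dimension at least $|J|-p-2>0$.
As $H$ is positive semidefinite, the trace on $W$ is at most the trace on $W_0$.
So the smallest eigenvalue of the form on $W$ is at most $L|J|/(|J|-p-2)$.
This is less than $(1+\eps)L$ because $|J|>q$.
\end{proof}

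We can now state the main result of this section.

\begin{theorem}\label{thm:landscape}
Let Assumption~\ref{ass} hold.
\begin{itemize}
\item[(a)] Every KKT point $(x,y)$ of \textnormal{REG}$(\bar x,t)$ satisfies
$f(x)\le\Psi(x)\le f(\bar x)+\Delta$.
\item[(b)] Every second-order point $(x,y)$ satisfies in addition $\|x\|_0\le s_0+q$.
\end{itemize}
\end{theorem}

\begin{proof}
The objective function is separable and strictly convex in $y$, and $y$ occurs only in the constraints $0\le y\le e$.
At a KKT point we therefore have
\begin{equation}\label{eq:y}
   y_i=\max\{0,1-x_i/t_i\}\qquad(i=1,\dots,n).
\end{equation}

\smallskip\noindent\emph{Bound on the objective value:}
The point $(\bar x,y)$ is feasible, so
\[
   0\le\nabla\Phi(x)^\top(\bar x-x)+2\lambda\sum_i\sigma_i^2t_iy_i(\bar x_i-x_i).
\]
By \eqref{eq:Phi} and $y\le e$, this gives
\[
   f(x)+\lambda\sum_i\sigma_i^2t_iy_ix_i
   \le f(\bar x)+\lambda\sum_i\sigma_i^2t_iy_i\bar x_i
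   \le f(\bar x)+\Delta .
\]
By \eqref{eq:y}, the left-hand side equals $\Psi(x)$.
This proves (a).

\smallskip\noindent\emph{Sparsity:}
By \eqref{eq:Phi}, the matrix $\nabla^2\Phi(x)$ is an average of Hessians of $f$ at points of $X$.
Hence $H=\frac12\diag(\sigma)^{-1}\nabla^2\Phi(x)\diag(\sigma)^{-1}$ is positive semidefinite and satisfies \eqref{eq:trace}.
Suppose that $|J(x)|>q$, and take $d$ from Lemma~\ref{lem:curv}.
Consider the direction $(d,d')$ with $d_i'=-d_i/t_i$.
For $i\in J(x)$ we have $0<x_i<u_i$ and, by \eqref{eq:y}, $0<y_i<1$.
So the direction keeps all active constraints active.
The second derivative of the objective function along it is
\[
   d^\top\nabla^2\Phi(x)d+\lambda\sum_i\sigma_i^2\big(4t_id_id_i'+2t_i^2d_i'^2\big)
   =2(\sigma\circ d)^\top H(\sigma\circ d)-2\lambda\sum_i\sigma_i^2d_i^2<0 .
\]
This is impossible at a second-order point.
Thus $|J(x)|\le q$, and (b) follows from \eqref{eq:count}.
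\end{proof}

By \eqref{eq:y}, every KKT point satisfies the Scholtes-type constraints $e^\top y\ge n-s_0$ and $x_iy_i\le t_i/4$.
The thresholds are not driven to zero.
Instead, at a second-order point all but $q$ of the products $x_iy_i$ vanish exactly.
The bound is also stable under inexact solves.
If the first-order inequality in the proof is violated by $\delta$, then $f(x)\le f(\bar x)+\Delta+\delta/2$.
With $f$ in place of $\Phi$, convexity would give only the bound $f(\bar x)+2\Delta$.

For quadratic $f$, the conclusions of the theorem can be reached in at most $n$ steps, so that running time does not depend on the convergence of a local solver.

\begin{proposition}\label{prop:finite}
Let $f$ be quadratic and let Assumption~\ref{ass} hold.
Let $x^0$ be either $\bar x$ or the $x$-part of a KKT point of \textnormal{REG}$(\bar x,t)$.
From $x^0$ one can compute in polynomial time a point $x\in X$ with
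$f(x)\le f(\bar x)+\Delta$ and $\|x\|_0\le s_0+q$.
\end{proposition}

\begin{proof}
In both cases $\Psi(x^0)\le f(\bar x)+\Delta$.
Start with $x=x^0$.
While $|J(x)|>q$, take $d$ from Lemma~\ref{lem:curv} for the constant matrix $H$ of Assumption~\ref{ass}.
The step lengths $\alpha$ with $0\le x_i+\alpha d_i\le t_i$ for all $i\in J(x)$ form a compact interval containing $0$.
On this interval $x+\alpha d$ is feasible, and $\Psi(x+\alpha d)$ is a concave quadratic function of $\alpha$.
Move to an endpoint at which $\Psi$ is not larger.
Then $J(x)$ loses an element, so there are at most $n$ steps.
At the end $f(x)\le\Psi(x)\le\Psi(x^0)$, and \eqref{eq:count} bounds $\|x\|_0$.

The direction depends only on the set $J(x)$.
Symmetric Gaussian elimination finds it as an integer vector of polynomial size.
Each step multiplies a common denominator of $x$ and $t$ by one entry of $d$, so all numbers keep polynomial size.
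\end{proof}

It remains to choose the anchor and the thresholds.
Below, an \emph{output} is the $x$-part of any second-order point of REG$(\bar x,t)$ or, for quadratic $f$, a point from Proposition~\ref{prop:finite}.

\begin{corollary}\label{cor:anchor}
Let Assumption~\ref{ass} hold, and let $X$ be bounded with $0\notin X$.
\begin{itemize}
\item[(a)] Suppose that there are no upper bounds, and let $s_0>0$.
Let $\bar x$ minimize $f(x)+\lambda(\sigma^\top x)^2/s_0$ over $X$, and put $t_i=\sigma^\top\bar x/(s_0\sigma_i)$.
Then every output satisfies $\|x\|_0\le s_0+q$ and
\[
   f(x)\le f(w)+\frac{\lambda(\sigma^\top w)^2}{s_0}\qquad\text{for all }w\in X.
\]
\item[(b)] For general $u$, let $(\bar x,\bar z)$ solve the convex problem
\[
   \min_{x,z}\ f(x)+\lambda\sum_i\frac{\sigma_i^2x_i^2}{z_i}
   \ST x\in X,\ z\ge0,\ e^\top z\le\kappa,\ x_i\le u_iz_i\ \text{ if }u_i<\infty,
\]
where $0/0=0$ and $a/0=\infty$ for $a>0$.
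Put $t_i=\bar x_i/\bar z_i$ if $\bar x_i>0$, and $t_i=\min\{1,u_i\}$ otherwise.
Then every output satisfies $\|x\|_0\le\kappa+q$ and
\[
   f(x)\le f(w)+\lambda\sum_i\sigma_i^2w_i^2\qquad\text{for all $w$ feasible for \eqref{eq:cc}.}
\]
\end{itemize}
\end{corollary}

\begin{proof}
In (a), the thresholds give $\sum_i\bar x_i/t_i=s_0$ and $\Delta=\lambda(\sigma^\top\bar x)^2/s_0$.
In (b), they give $t\le u$, $s_0\le\kappa$ and $\Delta=\lambda\sum_i\sigma_i^2\bar x_i^2/\bar z_i$.
In both cases $f(\bar x)+\Delta$ is the optimal value of the convex problem.
Compare it with the value at $w$, taking for $z$ in (b) the indicator vector of the support of $w$.
\end{proof}

\section{Sparse Robust Portfolio Optimization with a Guarantee}\label{sec:app}

Consider $n$ assets with mean returns $\mu$ and covariance matrix
\[
   Q=\diag(\sigma)\,C\,\diag(\sigma).
\]
Here $\sigma_i>0$ are the volatilities and $C$ is the correlation matrix, which is positive semidefinite with unit diagonal.
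For a confidence level $\beta>1/2$, the four risk measures studied in \cite{BBCS} are Value-at-Risk and Conditional Value-at-Risk (CVaR) under normal returns, and their worst cases over all distributions with the given two moments.
All of them have the form
\[
   r_c(x)=c\sqrt{x^\top Qx}-\mu^\top x
\]
with a constant $c>0$ depending only on $\beta$.
For instance, $c^2=\beta/(1-\beta)$ for the worst-case CVaR \cite{ChHZ}.
The investment problem is
\begin{equation}\label{eq:port}
   \min_x r_c(x)\ST x\in X,\ \|x\|_0\le\kappa,
\end{equation}
where the $p$ rows of $X$ include the budget constraint $e^\top x=1$.
The other rows may express a return target or sector limits.
Taking $\mu=0$ in the objective function gives the minimum-variance problem.

Since $r_c$ can change sign, we state the guarantee as an increase of the constant $c$.
For $\mu=0$, the inequality $r_c(x)\le r_{c\sqrt\rho}(w)$ means $x^\top Qx\le\rho\,w^\top Qw$.
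For the worst-case CVaR, passing from $c$ to $c\sqrt\rho$ multiplies the odds $\beta/(1-\beta)$ by $\rho$.

\begin{theorem}\label{thm:portfolio}
Fix $p$ and $\eps\in(0,1]$.
Suppose that there are no upper bounds, and let $s\ge\kappa$ be an integer.
Let $L=1$, or let $L=1-\gamma$ if all entries of $C$ are at least $\gamma<1$.
One can compute in polynomial time a portfolio $x\in X$ with $\|x\|_0\le s$ such that
\begin{equation}\label{eq:add}
   r_c(x)\le c\,\sqrt{w^\top Qw+(1+\eps)\frac{L(\sigma^\top w)^2}{s}}-\mu^\top w
\end{equation}
for all $w$ feasible for \eqref{eq:port}.
If $L=1-\gamma$ with $\gamma>-1/(\kappa-1)$, then for all these $w$
\begin{equation}\label{eq:mult}
   r_c(x)\le r_{c\sqrt{1+(1+\eps)\theta}}\,(w),
   \qquad
   \theta=\frac\kappa s\cdot\frac{1-\gamma}{1+(\kappa-1)\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\eps'=\eps/3$, $\lambda=(1+\eps')L$ and $q=(1+1/\eps')(p+3)$.
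If $s<q/\eps'$, then $\kappa$ is bounded by a constant, and we solve \eqref{eq:port} by enumerating the supports.
Otherwise let $s_0=s-q\ge(1-\eps')s$.
Then $\lambda/s_0\le(1+\eps)L/s$.

Let $\bar x$ minimize $c\sqrt{x^\top\tilde Qx}-\mu^\top x$ over $X$, where
\begin{equation}\label{eq:Qtilde}
   \tilde Q=Q+\frac{\lambda}{s_0}\,\sigma\sigma^\top .
\end{equation}
Add the row $\mu^\top x=\mu^\top\bar x$ to $X$.
Apply Section~\ref{sec:reg} to $f(x)=x^\top Qx$, for which $H=C$, with $\eps'$ in place of $\eps$ and with $t_i=\sigma^\top\bar x/(s_0\sigma_i)$.
Then $\Delta=\lambda(\sigma^\top\bar x)^2/s_0$, so every output satisfies
\[
   \|x\|_0\le s_0+q=s,\qquad \mu^\top x=\mu^\top\bar x,\qquad x^\top Qx\le\bar x^\top\tilde Q\bar x .
\]
The optimality of $\bar x$ now gives \eqref{eq:add}.
Proposition~\ref{prop:finite} gives the running time.

Finally, let $w\ge0$ have at most $\kappa$ nonzero components, and put $v=\sigma\circ w$.
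By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:div}
   w^\top Qw\ge\gamma(e^\top v)^2+(1-\gamma)\sum_iv_i^2
   \ge\frac{1+(\kappa-1)\gamma}{\kappa}\,(\sigma^\top w)^2 .
\end{equation}
Inserting this into \eqref{eq:add} gives \eqref{eq:mult}.
\end{proof}

Outside the case of bounded $s$, the proof shows that \emph{every} second-order point of one regularized problem has this guarantee.
For the minimum-variance problem the anchor solves a convex quadratic program, so the whole method is exact and polynomial in the Turing model.
Dividing the optimal value of that program by $1+(1+\eps)\theta$ gives a lower bound on the optimal variance.

The anchor is itself a robust portfolio.
For $x\ge0$, the number $x^\top\tilde Qx$ is the worst-case variance when each entry $Q_{ij}$ may be in error by $(\lambda/s_0)\sigma_i\sigma_j$, as in the box uncertainty of \cite{TK}.

Common factors with loadings of both signs can be included.
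Let $Q=Q_0+FF^\top$, where $F$ has a fixed number of columns and $Q_0$ is positive semidefinite with nonnegative entries and positive diagonal.
Take $\sigma$ from the diagonal of $Q_0$, and add the rows $F^\top x=F^\top\bar x$ after computing the anchor.
On the smaller feasible set, $x^\top Qx$ and $x^\top Q_0x$ differ by a constant.
Moreover, $(\sigma^\top w)^2\le\kappa\,w^\top Q_0w\le\kappa\,w^\top Qw$.
So \eqref{eq:mult} holds with $\theta=\kappa/s$.

With upper bounds, the cardinality constraint cannot always be met efficiently.
Indeed, together with $\|x\|_0\le\kappa$, the row $\sum_ix_i/u_i=\kappa$ forces $x_i\in\{0,u_i\}$.
The budget constraint then becomes a subset sum problem.
A bounded number of additional assets removes this obstacle.

\begin{theorem}\label{thm:bounds}
Let $C$ have nonnegative entries, let $u$ be arbitrary, and let $\eps\in(0,1/4]$.
One can compute in polynomial time a portfolio $x\in X$ with
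\[
   \|x\|_0\le\kappa+(1+1/\eps)(p+2)
   \qquad\text{and}\qquad
   r_c(x)\le r_{c\sqrt{2+2\eps}}\,(w)
\]
for all $w$ feasible for \eqref{eq:port}.
\end{theorem}

\begin{proof}
For $a>0$ let $f_a(x)=x^\top Qx-(2a/c)\mu^\top x$.
The inequality $\sqrt v\le v/(2a)+a/2$ gives $r_c\le cf_a/(2a)+ca/2$.
Let $x_a$ be an output of Corollary~\ref{cor:anchor}(b) for $f_a$, with $L=1$.
Since $\sum_i\sigma_i^2w_i^2\le w^\top Qw$, we obtain
\[
   r_c(x_a)\le c\Big(\frac{a_w^2}{2a}+\frac a2\Big)-\mu^\top w,
   \qquad a_w^2:=(2+\eps)\,w^\top Qw .
\]
If $a_w\le a\le(1+\eps)a_w$, then the term in parentheses is at most
\[
   (1+\eps^2/2)\,a_w\le\sqrt{(2+2\eps)\,w^\top Qw}.
\]
Now $\min_i\sigma_i^2/\kappa\le w^\top Qw\le\max_i\sigma_i^2$.
It therefore suffices to try all powers $a$ of $1+\eps$ between $\min_i\sigma_i/\kappa$ and $2\max_i\sigma_i$, and to return the best $x_a$.
\end{proof}

In practice $Q$ is estimated.
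The sample covariance matrix may be singular and may have negative entries.
Since \eqref{eq:add} needs no sign condition, the guarantee survives out of sample.

\begin{corollary}\label{cor:sample}
Let the returns be normal with nonnegative correlations, and let there be no upper bounds.
Let $\hat Q$ be the sample covariance matrix of $T$ independent observations, and let $\eps\in(0,1/4]$.
Let $x$ be obtained from Theorem~\ref{thm:portfolio} for the minimum-variance problem with $\hat Q$, $s=\kappa$ and $L=1$.
There is an absolute constant $K$ such that, if $T\ge K\eps^{-2}\kappa\log n$, then with probability at least $1-1/n$
\[
   x^\top Qx\le(2+7\eps)\min\{w^\top Qw\mid w\in X,\ \|w\|_0\le\kappa\}.
\]
\end{corollary}

\begin{proof}
For $k\le N$, the singular values of an $N\times k$ standard Gaussian matrix lie within $\sqrt k+\tau$ of $\sqrt N$ with probability at least $1-2\exp(-\tau^2/2)$, see \cite[Theorem II.13]{DS}.
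Apply this with $N=T-1$ and $\tau^2=2(\kappa+2)\log n$ to each of the at most $n^\kappa$ supports.
For large enough $K$ we get, with the stated probability,
\[
   (1-\eps)\,v^\top Qv\le v^\top\hat Qv\le(1+\eps)\,v^\top Qv
   \qquad\text{whenever }\|v\|_0\le\kappa .
\]
In particular, the estimated variances are at most $(1+\eps)\sigma_i^2$.
By \eqref{eq:add}, and by \eqref{eq:div} with $\gamma=0$,
\[
   (1-\eps)\,x^\top Qx\le(1+\eps)\,w^\top Qw+(1+\eps)^2\frac{(\sigma^\top w)^2}{\kappa}
   \le(1+\eps)(2+\eps)\,w^\top Qw .
\]
Finally, $(1+\eps)(2+\eps)/(1-\eps)\le2+7\eps$.
\end{proof}

\section{Comparison with All Polynomial-Time Solution Methods}\label{sec:hard}

We now show that Theorem~\ref{thm:portfolio} is sharp.
The hard instances have equal volatilities and only the budget constraint.
They remain hard if the algorithm may use short sales.

We reduce from Label Cover.
An instance consists of a biregular bipartite graph with sides $V$ and $U$, label sets $\Sigma$ and $\Sigma'$, and a map $\pi_{vj}:\Sigma\to\Sigma'$ for each edge $(v,j)\in V\times U$.
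A labeling assigns $a_v\in\Sigma$ to each $v\in V$ and $\ell_j\in\Sigma'$ to each $j\in U$.
It satisfies the edge $(v,j)$ if $\pi_{vj}(a_v)=\ell_j$.
We use the following consequence of the PCP theorem \cite{ALMSS} and of parallel repetition \cite{R}; see \cite{F} for the regular form.

\begin{theorem}\label{thm:lc}
For every $\zeta>0$ it is NP-hard to distinguish Label Cover instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a fraction $\zeta$ of the edges.
\end{theorem}

Our lower bound reads as follows.

\begin{theorem}\label{thm:hard}
Fix $\eps\in(0,1)$ and $\Lambda\ge1$.
Let $s=s(\kappa)$ and $\gamma=\gamma(\kappa)$ be polynomial-time computable, with $\kappa\le s\le\Lambda\kappa$ and $-1/(\kappa-1)\le\gamma<1$.
Given $\kappa$ and a rational correlation matrix $C$ with all entries at least $\gamma$, it is NP-hard to distinguish the following cases.
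\begin{itemize}
\item[(a)] There is $w\ge0$ with $e^\top w=1$, $\|w\|_0=\kappa$ and
\[
   w^\top Cw=\frac{1+(\kappa-1)\gamma}{\kappa}.
\]
\item[(b)] Every $x\in\R^n$ with $e^\top x=1$ and $\|x\|_0\le s$ satisfies
\[
   x^\top Cx\ge\frac{1+(\kappa-1)\gamma}{\kappa}+(1-\eps)\frac{1-\gamma}{s}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $\eta=\eps/4$, $D=4\Lambda/\eta^3$ and $\zeta=\eta^3/(4D)$.
Take an instance from Theorem~\ref{thm:lc} and let $\kappa=|V|$, where we may assume $\kappa\ge2$.
We write $\E_j$ for the average over $j\in U$ and $\E_{v\sim j}$ for the average over the neighbors of $j$.
By biregularity, choosing $j$ and then $v\sim j$ gives a uniform edge and a uniform $v\in V$.

\smallskip\noindent\emph{Construction for $\gamma=0$:}
The assets are the pairs $(v,a)\in V\times\Sigma$.
For $x\in\R^{V\times\Sigma}$ define the linear forms
\[
   m_v=\kappa\sum_{a\in\Sigma}x_{v,a},\qquad
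   M_j=\E_{v\sim j}\,m_v,\qquad
   h_{j,\ell}(v)=\kappa\sum_{a:\,\pi_{vj}(a)=\ell}x_{v,a}.
\]
Then $\sum_\ell h_{j,\ell}(v)=m_v$ and $\E_jM_j=e^\top x$.
Define the symmetric matrix $C_0$ by
\begin{equation}\label{eq:C0}
   \kappa\,x^\top C_0x=\E_j\Big[M_j^2+\sum_{\ell\in\Sigma'}\Var_{v\sim j}h_{j,\ell}(v)\Big].
\end{equation}
It can be computed in polynomial time.
Since $\E_jM_j^2\ge(e^\top x)^2$, we have
\begin{equation}\label{eq:psd}
   C_0\succeq ee^\top/\kappa .
\end{equation}
Expanding the variances, the right-hand side of \eqref{eq:C0} becomes
\[
   \E_j\E_{v\sim j}\sum_\ell h_{j,\ell}(v)^2
   +\E_j\sum_{\ell\ne\ell'}\big(\E_{v\sim j}h_{j,\ell}(v)\big)\big(\E_{v\sim j}h_{j,\ell'}(v)\big).
\]
All coefficients of this polynomial in $x$ are nonnegative.
The monomial $x_{v,a}^2$ has coefficient $\kappa$ in the first term and does not occur in the second.
So $C_0$ is a correlation matrix with nonnegative entries.

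\smallskip\noindent\emph{Satisfiable instances:}
Let $(a_v),(\ell_j)$ satisfy all edges.
Put $w_{v,a_v}=1/\kappa$ and let the other components be zero.
Then $M_j=1$.
Also $h_{j,\ell}(v)$ equals $1$ for $\ell=\ell_j$ and $0$ otherwise, whatever the neighbor $v$.
All variances vanish, and $w^\top C_0w=1/\kappa$.

\smallskip\noindent\emph{Instances of value at most $\zeta$:}
Let $e^\top x=1$ and $\|x\|_0\le s$.
Let $N_v$ be the number of labels $a$ with $x_{v,a}\ne0$.
Its average over $V$ is at most $s/\kappa\le\Lambda$.
Call $j\in U$ \emph{bad} if there is a label $\ell_j$ such that $h_{j,\ell_j}(v)\ne0$ for more than a fraction $\eta$ of the neighbors $v$.
Otherwise call $j$ \emph{good}.
We claim that at most a fraction $\eta^2$ of $U$ is bad.

Call $v$ \emph{heavy} if $N_v>D$.
By Markov's inequality, at most a fraction $\Lambda/D=\eta^3/4$ of $V$ is heavy.
By the same inequality, at most a fraction $\eta^2/2$ of the vertices $j$ have more than a fraction $\eta/2$ of heavy neighbors.
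Let $\beta_0$ be the fraction of vertices in $U$ that are bad but not of this kind, and label each of them with its $\ell_j$.
For such $j$, more than a fraction $\eta/2$ of the neighbors $v$ are not heavy and have a label $a$ with $x_{v,a}\ne0$ and $\pi_{vj}(a)=\ell_j$.
Give each $v$ with $N_v>0$ a uniformly random label $a$ with $x_{v,a}\ne0$, and label the remaining vertices arbitrarily.
The expected fraction of satisfied edges is at least $\beta_0\eta/(2D)$.
Hence $\beta_0\le2D\zeta/\eta=\eta^2/2$, which proves the claim.

If $j$ is good, the Cauchy--Schwarz inequality gives
$(\E_{v\sim j}h_{j,\ell}(v))^2\le\eta\,\E_{v\sim j}h_{j,\ell}(v)^2$ for every $\ell$.
For each neighbor $v$, at most $N_v$ of the numbers $h_{j,\ell}(v)$ are nonzero, and their sum is $m_v$.
With the convention $0/0=0$ we obtain
\[
   \sum_\ell\Var_{v\sim j}h_{j,\ell}(v)
   \ge(1-\eta)\,\E_{v\sim j}\sum_\ell h_{j,\ell}(v)^2
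   \ge(1-\eta)\,\E_{v\sim j}\frac{m_v^2}{N_v}.
\]
Let $\chi_j$ be $1$ for good $j$ and $0$ for bad $j$.
We average over $j$ and use the Cauchy--Schwarz inequality once more, together with $\E_j\E_{v\sim j}N_v\le s/\kappa$.
This yields
\begin{equation}\label{eq:low}
   \kappa\,x^\top C_0x\ge\E_jM_j^2+(1-\eta)\,\frac\kappa s\,\big(\E_j\chi_jM_j\big)^2 .
\end{equation}
If $\E_jM_j^2\ge2$, the right-hand side is at least $2\ge1+\kappa/s$.
Otherwise the claim gives $|\E_j(1-\chi_j)M_j|\le\sqrt2\,\eta$, and so $\E_j\chi_jM_j\ge1-\sqrt2\,\eta$.
We also have $\E_jM_j^2\ge1$ and $(1-\eta)(1-\sqrt2\,\eta)^2\ge1-4\eta$.
In both cases \eqref{eq:low} therefore implies
\[
   x^\top C_0x\ge\frac1\kappa+\frac{1-\eps}{s}.
\]

\smallskip\noindent\emph{General $\gamma$:}
Put $C=\gamma ee^\top+(1-\gamma)C_0$.
This matrix has unit diagonal and entries at least $\gamma$.
By \eqref{eq:psd},
\[
   C\succeq\frac{1+(\kappa-1)\gamma}{\kappa}\,ee^\top\succeq0 .
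\]
For $e^\top x=1$ we have $x^\top Cx=\gamma+(1-\gamma)\,x^\top C_0x$.
The two cases above thus become (a) and (b).
\end{proof}

Together with Theorem~\ref{thm:portfolio}, this determines the approximation threshold.

\begin{corollary}\label{cor:threshold}
Let $s$ and $\gamma$ be as in Theorem~\ref{thm:hard}, and fix $\eps\in(0,1)$.
Consider the long-only minimum-variance problem with $\kappa$ assets, the budget constraint, and correlations at least $\gamma$.
Allow the algorithm to use $s$ assets.
\begin{itemize}
\item[(a)] If $\gamma>-1/(\kappa-1)$, the factor $1+(1+\eps)\theta$ is achievable in polynomial time.
The factor $1+(1-\eps)\theta$ is not, unless $\mathrm P=\mathrm{NP}$.
\item[(b)] If $\gamma=-1/(\kappa-1)$, no finite factor is achievable, unless $\mathrm P=\mathrm{NP}$.
\item[(c)] For arbitrary covariance matrices and $L=1$, the constant $1+\eps$ in \eqref{eq:add} cannot be replaced by $1-\eps$, unless $\mathrm P=\mathrm{NP}$.
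\end{itemize}
\end{corollary}

\begin{proof}
The positive statement is Theorem~\ref{thm:portfolio}.
For the negative statements apply Theorem~\ref{thm:hard} with $\eps/2$ and $Q=C$.
For $\gamma>-1/(\kappa-1)$, the ratio of the values in its two cases is at least $1+(1-\eps/2)\theta$.
For $\gamma=-1/(\kappa-1)$, the first value is $0$ with $\sigma^\top w=1$, and the second is at least $(1-\eps/2)/s$.
\end{proof}

Taking $\mu=0$ shows that the constant in \eqref{eq:mult} is optimal for each of the four risk measures as well.
For fixed $\gamma\in(0,1)$ and $s=\kappa$ we have $\theta\le(1-\gamma)/(\gamma\kappa)$.
Using Theorem~\ref{thm:portfolio} for large $\kappa$ and enumeration for small $\kappa$ therefore gives a polynomial-time approximation scheme.
Since $\theta\ge(1-\gamma)/\kappa$, there is no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$.

\section{Conclusions}

We constructed a continuous regularization of cardinality-constrained convex problems in which all KKT points satisfy a global bound and all second-order points are sparse.
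For long-only portfolio selection, the bound gives an approximation factor that depends only on the numbers of assets held and on the smallest correlation.
We showed that no polynomial-time method has a better worst-case factor unless $\mathrm P=\mathrm{NP}$.
For nonnegatively correlated assets the threshold is $2$ for the variance and $\sqrt2$ for the constant in the risk measure.

These are worst-case results, and we have not tested the method numerically.
Our analysis does not cover nonlinear constraints or scenario-based risk measures that are not smooth.
Determining the corresponding thresholds is left open.

\end{document}
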